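# Exact spin-Seebeck coefficient of a degenerate two-component Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spin-Seebeck coefficient $S_s$ of a two-component Fermi gas from the Boltzmann equation without truncating the moment expansion. We obtain the exact low-temperature slope of $S_s$ for any inter-spin scattering length $a$, with smooth or unitarity-limited intra-spin scattering. Its sign depends on the intra-spin scattering. With unitary $p$-wave collisions it is positive for $k_F|a|<5.76$, opposite to the known two-moment result. At $|a|=\infty$ we find the universal law $S_s\simeq-(\pi^2/6)k_BT/T_F$. Together with bounds in the classical regime, these results show that the full collision integral gives a sign change at unitarity and, with unitary $p$-wave collisions, at least two sign changes at weak coupling.

***Introduction.***— Cold atoms allow coupled spin and heat transport to be studied with interparticle collisions as the only source of relaxation. A spin-heat cross coefficient was recently measured in a polarized unitary Fermi gas [1]. In an unpolarized gas the coupling is described by the spin-Seebeck coefficient $S_s$, the spin force that balances a unit gradient of the temperature difference between the spins. By reciprocity, $TS_s$ is the spin heat carried per unit spin current.

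Wong, Stoof and Duine [2] calculated $S_s$ with two trial functions. They found a negative value at low temperature, a zero crossing at $0.378\,T_F$ at unitarity, and a sign that is independent of the collisions between equal spins. However, $S_s$ is an off-diagonal response, so trial functions do not bound it, and even its sign is not guaranteed.

Here we remove the truncation. Our main result is the exact slope of $S_s$ for $T\ll T_F$, given by Eq. (14) for smooth cross sections and by Eqs. (20) and (21) for resonant ones. We also determine the sign in the classical regime. At fixed density and $a\ne0$, the outcome is:

| Intra-spin scattering | Coupling | $T\to0$ | $T\to\infty$ |
|---|---|---|---|
| none | any | $S_s<0$ | $S_s>0$ |
| unitary $p$-wave | $k_F\lvert a\rvert>5.76$ | $S_s<0$ | $S_s>0$ |
| unitary $p$-wave | $k_F\lvert a\rvert<5.76$ | $S_s>0$ | $S_s>0$ |

The last two rows are the model of Ref. [2]. Its sign change at unitarity is confirmed, but its low-temperature sign is reversed in the last row. At sufficiently weak coupling $S_s$ is negative at intermediate temperatures, so the positive sign is re-entrant.

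Moment expansions were also used in later work on unpolarized gases [3], polarized gases [4] and semimetals [5]. In particular, Kim and Huse [4] found a sign change of a related coefficient in the classical regime. We build on the exact solution of the Fermi-liquid transport equation [6,7], which has recent extensions for electrical and thermal conductivities [8]. That solution uses a particle-hole symmetric collision kernel. The asymmetry of the scattering contributes to a Seebeck coefficient at leading order [9], and our new step is to include it exactly, in both the loss and the gain terms.

***Phenomenology.***— We set $\hbar=k_B=1$ and take equal densities of the two spins. The spin current is $\mathbf j_s=\sigma_s(\mathbf F_s-S_s\nabla T_s)$, where $\mathbf F_s$ and $T_s$ are the differences in force and temperature between the spins. For relative momentum $k$ and scattering angle $\Theta$, the differential cross sections of Ref. [2] are

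$$\sigma_{+-}=\frac{a^2}{1+k^2a^2},\qquad \sigma_{++}^{\rm res}=\frac{9\cos^2\Theta}{k^2}.\tag{1}$$

Besides $\sigma^{\rm res}_{++}$ we allow any *regular* $\sigma_{++}\ge0$, meaning an even polynomial in $\cos\Theta$ whose coefficients are smooth, bounded functions of $k^2$. This includes $\sigma_{++}=0$.

Write the deviation of the spin distribution as $-\psi\,\partial_\epsilon f$, where $f$ is the Fermi function, $\epsilon=p^2/2m$ and $\psi=p_z\phi(\epsilon)$. Scalar products carry the weight $-\partial_\epsilon f$. Up to a constant that cancels in $S_s$, the linearized collision operator $L$ is defined by [2,3]

$$\langle\psi,L\psi\rangle=\frac14\int d\mathbf p_1d\mathbf p_2d\Omega\;kF\left(\sigma_{+-}\Delta_-^2+\sigma_{++}\Delta_+^2\right),\tag{2}$$

with $F=f_1f_2(1-f_3)(1-f_4)$ and $\Delta_\pm=\psi_1-\psi_3\pm(\psi_2-\psi_4)$. In terms of the enthalpy per particle $w$,

$$S_s=\frac{\langle(\epsilon-w)p_z,L^{-1}p_z\rangle}{T\,\langle p_z,L^{-1}p_z\rangle}.\tag{3}$$

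Since $\sigma_{+-}$ is isotropic, the cross term $(\psi_1-\psi_2)(\psi_3-\psi_4)$ integrates to zero by the exchange $3\leftrightarrow4$. We may therefore replace $\Delta_-^2$ by $2(\psi_1-\psi_2)^2$. After averaging over the direction of the $z$ axis, the inequality

$$|\mathbf p_1\phi_1-\mathbf p_2\phi_2|^2\ge p_1^2\phi_1^2\,|\hat{\mathbf p}_1\times\hat{\mathbf p}_2|^2\tag{4}$$

shows that $L$ is bounded below by multiplication with a positive rate.

***Calculation of transport coefficients.***—

*(a) Low-temperature expansion.* Define

$$t=\frac T\mu\simeq\frac T{T_F},\qquad x=\frac{\epsilon-\mu}{T},\qquad g=\frac1{2\cosh(x/2)},\qquad N=\frac{\pi^2+x^2}{2}.$$

Let $R$ be the reflection $x\to-x$, and let $K$ be convolution with $K(x)=x/[2\sinh(x/2)]$. Then $F=g_1g_2g_3g_4$ with $x_4=x_1+x_2-x_3$. The standard energy integrals are $\int g_3g_4\,dx_3=K(x_1+x_2)$, $\int g_2g_4\,dx_2=K(x_1-x_3)$ and $Kg=Ng$.

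We regard Eq. (2) as a quadratic form in $\chi=g\phi$, with $\langle\chi|\chi'\rangle=\int\chi\chi'dx$. Since $(w-\mu)/T=\pi^2t/2+O(t^3)$, Eq. (3) becomes

$$S_s=\frac{\langle j_1|L^{-1}|j_0\rangle}{\langle j_0|L^{-1}|j_0\rangle},\qquad j_0=(1+tx)^{3/2}g,\qquad j_1=\Big(x-\frac{\pi^2t}{2}\Big)j_0 .\tag{5}$$

For a collision with total momentum $\mathbf P$, set $\bar\epsilon=(\epsilon_1+\epsilon_2)/2=\mu E$, $P=2\zeta\sqrt{2m\bar\epsilon}$ and $k=s\sqrt{2m\bar\epsilon}$, so that $\zeta^2+s^2=1$. The incoming and outgoing relative momenta have polar cosines $\xi/\zeta s$ and $\xi'/\zeta s$ about $\mathbf P$, where $\xi=(\epsilon_1-\epsilon_2)/4\bar\epsilon$ and $\xi'=(\epsilon_3-\epsilon_4)/4\bar\epsilon$. Let $\vartheta$ be their relative azimuth. The measure in Eq. (2) is then exactly proportional to $dx_1dx_2dx_3$ times the average

$$[\![X]\!]=\sqrt E\int_{\zeta s\ge\max(|\xi|,|\xi'|)}d\zeta\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,X.\tag{6}$$

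The scalar products are, also exactly,

$$\frac{\mathbf p_1\cdot\mathbf p_2}{2m}=\bar\epsilon(1-2s^2),\qquad \frac{\mathbf p_1\cdot\mathbf p_3}{2m}=\frac{\epsilon_1+\epsilon_3}{2}-\bar\epsilon s^2(1-\cos\Theta).\tag{7}$$

In the window $|x|<t^{-1/4}$, split $L$ into $L_\pm=(L\pm RLR)/2$ and define $\chi_e=L_+^{-1}g$ and $\chi_o=L_+^{-1}xg$. These functions are even and odd, respectively. By Eq. (4), $L_+\ge{\rm const}\times N$, so their norms are bounded uniformly in $t$. The loss term of $L_+$ grows as $N$, while the other terms have kernels bounded by multiples of $K(x\pm x')$. Each iteration of the integral equation thus gains a factor $1/N$, and $\chi_{e,o}$ decay faster than any power of $x$. Powers of $x$ in the error terms below are therefore harmless.

For the residuals $\rho_0=j_0-L\chi_e$ and $\rho_1=j_1-L\chi_o$ we have the identity

$$\langle j_1|L^{-1}|j_0\rangle=\langle j_1|\chi_e\rangle+\langle\chi_o|j_0\rangle-\langle\chi_o|L|\chi_e\rangle+\langle\rho_1|L^{-1}|\rho_0\rangle .$$

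Outside the window the residuals are smaller than any power of $t$. Inside, they are $O(t)$ provided $L_-=O(t)$. Equation (4) then bounds the last term by $O(t^2)$, and parity gives

$$S_s\langle g|\chi_e\rangle=\frac t2\langle(3x^2-\pi^2)g|\chi_e\rangle+\frac{3t}{2}\langle xg|\chi_o\rangle-\langle\chi_o|L_-|\chi_e\rangle+O(t^2).\tag{8}$$

*(b) Exact solution for regular cross sections.* Let $a$ be finite and $\sigma_{++}$ regular. The azimuthal average in Eq. (6) produces monomials of even total degree in the two polar cosines. Setting $\xi=\xi'=0$ therefore changes each average by a term of order $|\xi|+|\xi'|$, which is Lipschitz in $(\xi,\xi')$ and invariant under their joint sign reversal.

Under $x_i\to-x_i$ we have $\xi\to-\xi[1+O(t)]$, likewise for $\xi'$, and $E\to E+O(t)$. This term thus contributes $O(t)$ to $L_+$ but only $O(t^2)$ to $L_-$, and it drops out of Eq. (8).

With $\xi=\xi'=0$, so that $\Theta=\vartheta$, define the functions of $E$

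$$U=[\![\sigma_{+-}]\!],\quad u=[\![s^2\sigma_{+-}]\!],\quad V=[\![\sigma_{++}]\!],\quad v=[\![s^2\sigma_{++}]\!],\quad W=U+V.$$

By Eq. (7) the quadratic form is

$$\int dx_1dx_2dx_3\,F\Big\{W(1+tx_1)\phi_1^2+E(V-2v-U+2u)\phi_1\phi_2-\big[V(2+tx_1+tx_3)-2Ev\big]\phi_1\phi_3\Big\}.\tag{9}$$

From now on these functions and their $E$-derivatives, denoted by primes, are evaluated at $E=1$. With $y=Es^2$, the functions $U$ and $E(U-u)$ are the integrals $\frac12\int_0^E\sigma_{+-}(E-y)^{\mp1/2}dy$. Hence $(Eu)'=U/2+U'$, and likewise $(Ev)'=V/2+V'$.

We expand Eq. (9) in $E-1=t(x_1+x_2)/2$. In the $\phi_1^2$ term, $(x_1+x_2)/2$ averages to $x_1/3$, because $F$ is symmetric in $-x_2,x_3,x_4$. In the $\phi_1\phi_3$ term it averages to $(x_1+x_3)/4$, by the symmetry $x_2\leftrightarrow-x_4$. We obtain $L_+=L_0+O(t)$ and $L_-=tL_1+O(t^2)$, with

$$\begin{aligned}L_0&=WN+(V-2v-U+2u)KR-2(V-v)K,\\ L_1&=\big(W+\tfrac13W'\big)xN+\tfrac12(U'-V')[x,K]R-\tfrac34V\{x,K\}.\end{aligned}\tag{10}$$

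We use the complete set of eigenfunctions of Refs. [6,7], which satisfy $Ne_n=\frac12n(n+1)Ke_n$ for $n\ge1$, with $\langle e_m|N|e_n\rangle=\delta_{mn}$. Here $e_n/g$ is a polynomial of degree $n-1$ and parity $(-1)^{n-1}$, whose leading coefficient we take positive. The Fourier transform of $e_n$ at wave number $\kappa$ is proportional to $P_n^1(\tanh\pi\kappa)$. The recurrence and normalization integrals of these Legendre functions give

$$xe_n=\gamma_ne_{n+1}+\gamma_{n-1}e_{n-1},\qquad\gamma_n=\frac{\pi n(n+2)}{\sqrt{(2n+1)(2n+3)}},$$

$$\langle(\pi+x)g|e_n\rangle=(-1)^{\lfloor(n-1)/2\rfloor}\frac{\sqrt{2(2n+1)}}{n(n+1)}.\tag{11}$$

In this basis $L_0$ is diagonal, with entries $Wd_n/[n(n+1)]$, where

$$d_n=\begin{cases}n(n+1)-2+4u/W,&n\text{ odd},\\ n(n+1)-6+4(2U+2v-u)/W,&n\text{ even}.\end{cases}\tag{12}$$

The problem is solvable because $L_1$ is tridiagonal in the same basis. Its nonzero elements are $\langle e_{n+1}|L_1|e_n\rangle=(-1)^{n+1}\gamma_nWy_n/[n(n+2)]$, with

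$$Wy_n=(-1)^{n+1}\Big[\big(W+\tfrac13W'\big)n(n+2)-3V\Big]+\frac{2(U'-V')}{n+1}.$$

Introduce the absolutely convergent sums

$$\Sigma_e=\sum_{n\ \rm odd}\frac{2n+1}{n(n+1)d_n},\qquad\Sigma_o=\sum_{n\ \rm even}\frac{2n+1}{n(n+1)d_n},\qquad Y=\sum_{n\ge1}\frac{y_n}{d_nd_{n+1}}.\tag{13}$$

To leading order, $\langle g|\chi_e\rangle=2\Sigma_e/\pi^2W$, $\langle xg|\chi_o\rangle=2\Sigma_o/W$ and $\langle\chi_o|L_1|\chi_e\rangle=2Y/W$. In addition, $L_0g=2uNg$ implies $\langle x^2g|\chi_e\rangle=1/u-\pi^2\langle g|\chi_e\rangle$. Equation (8) now yields

$$\boxed{\,S_s=\pi^2\frac{T}{T_F}\,\frac{Z}{\Sigma_e}+O(t^2),\qquad Z=\frac3{d_1}+\frac32\Sigma_o-2\Sigma_e-Y.\,}\tag{14}$$

*(c) Sign of the slope.* Separating the lowest terms gives

$$Z=\frac{5/2-r}{2d_2}+Z_>,\qquad r=\frac{3U/2+U'}{u},\tag{15}$$

where $Z_>$ collects the terms $n\ge3$ of $\frac32\Sigma_o-2\Sigma_e$ and the terms $n\ge2$ of $-Y$. The trial functions of Ref. [2] are $e_1$ and $e_2$. Keeping only these amounts to setting $Z_>=0$ and $\Sigma_e=3/2d_1$, so that

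$$S_s^{\rm two\ moments}=\frac{\pi^2}{3}\frac T{T_F}\,\frac{u\,(5/2-r)}{2U+2v-u}.\tag{16}$$

With $\alpha=k_F|a|$ and $I={\rm arsinh}\,\alpha/(\alpha\sqrt{1+\alpha^2})$, Eq. (1) gives

$$U=a^2I,\qquad u=\frac{1-I}{k_F^2},\qquad r=\frac{\alpha^2[1+(3+2\alpha^2)I]}{2(1+\alpha^2)(1-I)}.\tag{17}$$

For a constant $b>0$, the inequality $r>b/2$ is equivalent to $H_b<0$, where

$$H_b(\alpha)=\alpha\sqrt{1+\alpha^2}\,\frac{b+(b-1)\alpha^2}{b+(b+3)\alpha^2+2\alpha^4}-{\rm arsinh}\,\alpha .$$

We have $H_b(0)=0$, and differentiation shows that $dH_b/d\alpha$ has the sign of

$$b(b-6)+(b^2-3b-6)\alpha^2-2\alpha^4.\tag{18}$$

For $b=16/3$ the only interior maximum is at $\alpha^2=(29+\sqrt{265})/18$, where $H_b=-0.0022$. Hence $r>8/3$ for every $a$, and Eq. (16) is always negative.

Without intra-spin scattering the exact slope is negative too. In this case $d_n=n(n+1)+2(-1)^n\lambda$, with $\lambda=1-2u/U\in[-\frac13,1)$, and $\eta=U'/U\in(-\frac12,\frac12]$. Every term of $Z_>$ decreases with $\lambda$. At $\lambda=-\frac13$ the sums are

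$$\Sigma_e=0.63206,\qquad\Sigma_o=0.19584,\qquad Y=0.12908\,(1+\eta/3)+0.08344\,\eta,$$

which gives $Z_>=0.0092+0.014(\eta-\frac12)<0.0093$. Since $d_2<8$, the first term of Eq. (15) is below $-1/96=-0.0104$. Thus $Z<0$ for all finite $a$.

The truncation error is nevertheless large. For $\sigma_{++}=0$ and $\alpha\to0$ the exact result is $S_s=-0.588\,T/T_F$, whereas Eq. (16) gives $-0.822\,T/T_F$.

Intra-spin scattering can reverse the sign. Take $\alpha\to0$, so that $r=3$ and $U/V\to0$, and let $\sigma_{++}\propto k^8\cos^2\Theta$ up to momenta beyond $k_F$. Then $v/V=10/11$ and $V'/V=9/2$, and Eq. (15) gives $Z=-0.034+0.071>0$.

*(d) Resonant cross sections.* For $\sigma_{++}^{\rm res}$, nearly collinear collisions with $s\to0$ make $V$ diverge. The restriction in Eq. (6) cuts the divergence off at order $\ell=\ln(1/t)$. To isolate it, write $\psi=\hat p_zh(x)$ and now take $\chi=gh$, so that $j_0=(1+tx)g$. We use

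$$\Big|\sum_ic_i\hat{\mathbf p}_i\Big|^2=\Big(\sum_ic_i\Big)^2-\sum_{i<j}c_ic_j\frac{|\mathbf p_i-\mathbf p_j|^2-(p_i-p_j)^2}{p_ip_j}$$

with $c_i=\pm h_i$. In the last sum, $|\mathbf p_i-\mathbf p_j|^2\propto k^2$ cancels the singularity, and $(p_i-p_j)^2$ contributes only $O(t^2\ell)$. Therefore $L=C+M$, where $M_+=O(1)$ and $M_-=O(t)$ as in (b), and

$$\langle\chi|C|\chi\rangle=\frac14\int dx_1dx_2dx_3\,F\,[\![\sigma^{\rm res}_{++}]\!]\,(h_1+h_2-h_3-h_4)^2.\tag{19}$$

Reflection changes $[\![\sigma^{\rm res}_{++}]\!]$ by $O(t\ell)$. Hence $C_-=O(t\ell)$, and the analogue of Eq. (8) holds with error $O(t^2\ell^2)$.

Both $C_+$ and $C_-$ annihilate the space $\mathcal N$ spanned by $h=1$ and $h=x$. In the window, $[\![\sigma^{\rm res}_{++}]\!]\ge{\rm const}\times\ell$, so

$$C_+\ge{\rm const}\times\ell\,(N+KR-2K).$$

The operator in parentheses is diagonal in the basis $e_n$, with entries at least $7/10$ for $n\ge3$.

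Let $\chi_\perp$ be the part of $\chi_e$ or $\chi_o$ spanned by these $e_n$. Taking the scalar product of the equation for $\chi_{e,o}$ with $\chi_\perp$ gives $\chi_\perp=O(1/\ell)$. The iteration in (a) extends this bound to norms weighted by powers of $x$. Taking the scalar product with $\mathcal N$ shows that the remaining part solves the equation projected on $\mathcal N$, up to $O(1/\ell)$. Finally, $\langle\chi_o|C_-|\chi_e\rangle$ involves only the two parts $\chi_\perp$ and is $O(t/\ell)$. Projection on $\mathcal N$ therefore gives $S_s$ with error $O(t/\ell)$.

In terms of $\phi\propto h/\sqrt{1+tx}$, a basis of $\mathcal N$ is, up to $O(t^2)$,

$$\phi^{(0)}=1,\qquad\phi^{(1)}=x-\frac{\pi^2t}{2}-\frac t2\Big(x^2-\frac{\pi^2}3\Big).$$

The first function carries no heat current and the second no spin current, so $S_s=-(\pi^2/3)L_{01}/L_{11}$ in this basis. By momentum conservation only inter-spin collisions act on $\phi^{(0)}$. For these, Eq. (10) gives $(L_0+tL_1)g=2u(1+rtx/3)Ng$. Using $\langle g|N|g\rangle=2\pi^2/3$ and $\langle xg|N|xg\rangle=2\pi^4/5$, we find

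$$L_{01}=\frac{4\pi^4}{15}\,tu\Big(r-\frac52-\frac23\Big),\qquad L_{11}=\frac{4\pi^4}{15}(2U+2v-u),$$

with $v=9/2k_F^2$. Hence

$$\boxed{\,S_s=\frac{\pi^2}{3}\frac T{T_F}\left[\frac{u\,(19/6-r)}{2U+2v-u}+O\!\left(\frac1{\ln(T_F/T)}\right)\right].\,}\tag{20}$$

The shift from $5/2$ to $19/6$ comes from the $x^2$ term of $\phi^{(1)}$, which the trial functions of Ref. [2] omit. Collinear collisions have also recently been found to shape the modes that set the thermopower of two-dimensional Fermi liquids [10].

As a check, apply Eq. (14) to $\sigma_{++}=9\cos^2\Theta/(k^2+k_0^2)$ and let $k_0\to0$. Then $V'/V\to-\frac12$ and $d_1,d_2\to0$. The $n=2$ term of $Y$ gives $Z_>\simeq1/3d_2$, which reproduces Eq. (20).

For $b=19/3$, expression (18) is proportional to $19+136\alpha^2-18\alpha^4$. Thus $H_b$ first rises and then decreases to $-\infty$. Its only positive zero is $\alpha\simeq5.76$. The slope in Eq. (20) is positive below this value and negative above it.

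At $|a|=\infty$ the inter-spin collisions add $\frac12\int F[\![\sigma_{+-}]\!](h_1-h_2)^2$ to $C$. This is bounded below by ${\rm const}\times\ell\,(N-KR)$, and $N-KR$ has entries at least $5/6$ for $n\ge2$. The same argument applies with $\mathcal N$ spanned by $h=1$ alone. For regular or resonant $\sigma_{++}$ it gives $S_s\simeq\langle j_1|g\rangle/\langle j_0|g\rangle$, that is,

$$\boxed{\,S_s=-\frac{\pi^2}{6}\frac T{T_F}\left[1+O\!\left(\frac1{\ln(T_F/T)}\right)\right].\,}\tag{21}$$

*(e) Classical regime.* Let $\mathbf c=\mathbf p/\sqrt{mT}$, $\mathbf q=(\mathbf c_1-\mathbf c_2)/\sqrt2$ and $q_0^2=2/mTa^2$. An overbar denotes the average over Maxwellian $\mathbf c_1,\mathbf c_2$ and the outgoing direction. Equation (2) becomes

$$\langle\psi,L\psi\rangle=\frac12\,\overline{\frac{q\,(\psi_1-\psi_2)^2}{q^2+q_0^2}}+\frac94\,\overline{\frac{\cos^2\Theta\,\Delta_+^2}{q}},\tag{22}$$

where the second term is absent if $\sigma_{++}=0$.

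Let $\omega_n$ be the Sonine functions $c_zL_n^{(3/2)}(c^2/2)$, normalized to unity. Let $A$ be the restriction of $L$ to $n\ge1$, and define $b_n=\langle\omega_n,L\omega_0\rangle$ and $B=\sum_{n\ge2}b_n\omega_n$. Equation (3) then reads

$$S_s=\sqrt{5/2}\;\langle\omega_1,A^{-1}(b_1\omega_1+B)\rangle .$$

By the Cauchy–Schwarz inequality and $(A^{-1})_{11}\ge1/A_{11}$, the coefficient $S_s$ has the sign of $b_1$ whenever

$$D\equiv A_{11}\langle B,A^{-1}B\rangle/b_1^2<1.\tag{23}$$

The inter-spin weight in Eq. (22) is proportional to $q^\nu$, with $\nu=-1$ for $q_0\to0$ and $\nu=1$ for $q_0\to\infty$. Since $\omega_n$ is a Hermite polynomial of degree $2n+1$, the average of $\omega_n(\mathbf c_1)$ at fixed $\mathbf q$ is $2^{-n-1/2}\omega_n(\mathbf q)$. Up to a positive constant this gives

$$b_n=\frac{2^{-n}(-\nu/2)_n}{\sqrt{n!\,(5/2)_n}},$$

where $(\cdot)_n$ is the rising factorial. For $n\ge1$ these coefficients have the sign of $-\nu$ and satisfy $|b_{n+1}|<|b_n|/2$. The ratio $b_2^2/b_1^2$ is $9/112$ for $\nu=-1$ and $1/112$ for $\nu=1$. Gaussian integration shows that the two terms of Eq. (22) contribute $\frac{13}{20}\sqrt{2/\pi}$ (at $q_0=0$) and $\frac8{25}\sqrt{2/\pi}$ to $A_{11}$.

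Consider any $G=\sum_{n\ge2}\beta_n\omega_n$ whose coefficients have one sign and satisfy $|\beta_{n+1}|\le|\beta_n|/2$. Cauchy–Schwarz gives

$$\tfrac12\overline{q\,(G_1\pm G_2)^2}\le\Big[\langle G,G\rangle\big\langle G,\tfrac{c^2+3}{2}G\big\rangle\Big]^{1/2}\le\Big[\sum_n\beta_n^2\sum_n(2n+4)\beta_n^2\Big]^{1/2}\le4\beta_2^2.\tag{24}$$

The cross terms vanish because $G$ is odd and orthogonal to $\omega_0$. The second step uses the fact that $c^2$ is tridiagonal with negative off-diagonal elements.

For $q_0\to0$, write $\langle B,\psi\rangle=\frac12\overline{(B_1-B_2)(\psi_1-\psi_2)}$. Cauchy–Schwarz with weights $q$ and $1/q$, together with Eq. (24), gives $\langle B,\psi\rangle^2\le4b_2^2\langle\psi,L\psi\rangle$. Hence $\langle B,A^{-1}B\rangle\le4b_2^2$ and $D<0.25$. Therefore $S_s>0$, with or without the $p$-wave term.

For $q_0\to\infty$ the $p$-wave term dominates $A$. The angular kernel $3\cos^2\Theta$ has eigenvalue $1$ in the $s$ wave, $2/5$ in the $d$ wave, and zero otherwise. It follows that

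$$\langle\psi,L\psi\rangle\ge\tfrac95\cdot\tfrac14\overline{\Delta_+^2/q}.$$

The form $\frac14\overline{\Delta_+^2}$ describes isotropic Maxwell molecules and is diagonal in the $\omega_n$, with eigenvalues $n/(n+2)$ [11]. Thus $\langle B,\psi\rangle=\frac14\overline{\Delta_+[G]\Delta_+[\psi]}$ with $\beta_n=(n+2)b_n/n$. Since $\frac14\overline{q\Delta_+[G]^2}\le\frac12\overline{q(G_1+G_2)^2}$, Eq. (24) gives $\langle B,A^{-1}B\rangle\le\frac{80}9b_2^2$. Hence $D<0.03$ and $S_s<0$.

These bounds depend continuously on $q_0$. At small fugacity the Fermi weights differ from Maxwellian ones by factors that tend uniformly to one. The strict inequalities therefore persist near both limits. So $S_s>0$ as $T\to\infty$ for every $a\ne0$, and with resonant $p$-wave scattering $S_s<0$ for $T_F\ll T\ll1/ma^2$. These are the signs of the two-moment approximation, now established for the full operator. Combined with (c) and (d), they give the table in the Introduction and the re-entrance at weak coupling.

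***Discussions and outlook.***— Equation (14) reduces the low-temperature spin-Seebeck coefficient to six Fermi-surface averages. It shows that the independence of the sign from intra-spin scattering is a property of the two-moment truncation. We have established that the zero crossings exist, but we have not calculated their temperatures.

The results are exact for the Boltzmann equation with vacuum cross sections, as used in Ref. [2]. That equation omits medium corrections and superfluidity, which matter in a real, strongly interacting degenerate gas. The limits (20) and (21) are approached only logarithmically. A real $p$-wave resonance also has a finite effective range, so its ultimate low-temperature slope is given by Eq. (14).

A natural next step is to use in-medium amplitudes and finite polarization, as needed for comparison with Ref. [1]. The formulas above provide exact limits against which such calculations can be tested.

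**References**

[1] D. Zhang, J. Lang, and J. E. Thomas, arXiv:2607.29647.

[2] C. H. Wong, H. T. C. Stoof, and R. A. Duine, Phys. Rev. A **85**, 063613 (2012); arXiv:1203.3745.

[3] C. H. Wong, H. T. C. Stoof, and R. A. Duine, arXiv:1410.5378.

[4] H. Kim and D. A. Huse, Phys. Rev. A **86**, 053607 (2012).

[5] K. Takahashi, H. Matsuura, H. Maebashi, and M. Ogata, arXiv:2210.14825.

[6] G. A. Brooker and J. Sykes, Phys. Rev. Lett. **21**, 279 (1968); J. Sykes and G. A. Brooker, Ann. Phys. (N.Y.) **56**, 1 (1970).

[7] H. Højgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A **27**, 532 (1968).

[8] S. Li and D. L. Maslov, arXiv:1810.01463; T. Kiliptari, V. I. Yudson, and D. L. Maslov, arXiv:2605.21774.

[9] K. Haule and G. Kotliar, in *Properties and Applications of Thermoelectric Materials* (Springer, 2009); A. Georges and J. Mravlje, arXiv:2102.13224.

[10] J. Hofmann, arXiv:2611.27981.

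[11] C. S. Wang Chang and G. E. Uhlenbeck, in *Studies in Statistical Mechanics*, Vol. V (North-Holland, 1970). In the vector sector the eigenvalue is the angular average of $1-\cos^{2n+2}(\Theta/2)-\sin^{2n+2}(\Theta/2)$.
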